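\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[bookmarks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{CLprob}{Clark--Laugesen problem}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{deef}[thm]{Definition}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\Capa}{Cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Minkowski sums and Riesz capacity]{Minkowski sums and Riesz capacity\\ below the Newtonian exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{31B15 (primary), 52A40, 31A15 (secondary)}
\keywords{Riesz capacity, Brunn--Minkowski inequality, thin sets}

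\begin{document}

\begin{abstract}
We show that the Brunn--Minkowski inequality for the Riesz $p$-capacity of compact subsets of $\R^n$, $n\geq 2$, fails for every exponent $p<n-2$. As the inequality is known at $p=n-2$, the Newtonian exponent is exactly the lowest one for which it holds. In particular, no negative exponent is admissible in the plane, which answers a question of Clark and Laugesen for compact sets. In our counterexamples both summands are connected and symmetric, and one of them is convex. They are obtained from a two-term asymptotic expansion for the capacity of a set which collapses onto a ball of lower dimension. The second term is a weighted integral of capacities of the cross-sections.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{Riesz capacities} measure the size of a compact set by the least energy of a unit charge placed on it. They include the Newtonian and the logarithmic capacity, and interpolate between diameter and volume. We refer to \cite{BHS,landkof} for the general theory.

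For $p\in \R$ let $\Phi_p(r):=r^{-p}/p$ if $p\neq 0$, and $\Phi_0(r):=-\log r$. In all cases $\Phi_p'(r)=-r^{-p-1}$. The energy $W_p(K)$ and the capacity $\Capa_p(K)$ of a nonempty compact set $K\subset\R^n$ are defined by
\begin{equation}\label{defcap}
W_p(K):=\min_{\mu}\iint \Phi_p(|z-z'|)\,\rd\mu(z)\,\rd\mu(z'),\qquad \Phi_p(\Capa_p(K))=W_p(K),
\end{equation}
where $\mu$ ranges over the probability measures on $K$. With this normalization the capacity is monotone, homogeneous of degree one, and independent of the dimension of the ambient space. The Newtonian capacity corresponds to $p=n-2$.

This article determines the smallest exponent $p$ for which the \emph{Brunn--Minkowski inequality}
\begin{equation}\label{BM}
\Capa_p(K+L)\geq \Capa_p(K)+\Capa_p(L)
\end{equation}
holds for all nonempty compact sets $K,L\subset \R^n$.\\

Inequality \eqref{BM} goes back to Pommerenke \cite{pommerenke} for the logarithmic capacity of planar continua, and to Borell \cite{borell} for the Newtonian capacity of convex bodies. Novaga and Ruffini \cite{NR} proved it for convex bodies when $p=n-1$, and conjectured it for $0<p<n$. Convexity has recently turned out to be unnecessary in the known cases. Akman \cite{akman} proved \eqref{BM} for arbitrary compact sets when $p=n-2$, $n\geq 2$. Clark and Laugesen \cite{CL} did so for $n-1\leq p<n$, and conjectured it for $n-2<p<n-1$.

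Below the Newtonian exponent the picture has been incomplete. On the line, \eqref{BM} holds for \emph{every} $p<1$, see \cite{CLline}. For $n\geq 2$ the weaker bound $\Capa_p(K+L)^2\geq \Capa_p(K)^2+\Capa_p(L)^2$ holds for $-2\leq p<n$ by \cite{CL}. On the other hand, it is observed in \cite{CL} that \eqref{BM} implies an isodiametric inequality, and that known counterexamples to the latter rule out two ranges. These are $p<-0.856\ldots$ in the plane \cite{CLratios}, and any fixed $p>0$ once $n$ is sufficiently large \cite{BCH}. Neither range comes close to $p=n-2$, and the following question is raised in \cite{CL}.

\begin{CLprob}
Is there a negative exponent $p$ for which the Brunn--Minkowski inequality \eqref{BM} holds in the plane?
\end{CLprob}

We show that for compact sets the answer is no, and that the same is true of every exponent below the Newtonian one in every dimension.

\begin{thm}\label{mainthm}
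Let $n\geq 2$ and $p<n-2$. There exist compact sets $K,L\subset\R^n$ with
$$\Capa_p(K+L)<\Capa_p(K)+\Capa_p(L).$$
They can be chosen with the following properties.
\begin{enumerate}
\item[a)] $L$ is a convex body, and $K$ is the closure of a connected open set.
\item[b)] $K$ and $L$ are symmetric with respect to all coordinate hyperplanes.
\end{enumerate}
\end{thm}

Together with Akman's theorem this gives the sharp threshold.

\begin{cor}
For $n\geq 2$, the smallest exponent $p$ such that \eqref{BM} holds for all nonempty compact sets in $\R^n$ is $p=n-2$.
\end{cor}

\begin{remark}
The threshold coincides with the one for the maximum principle of Riesz potentials. The set $K$ which we construct is not convex when $p$ is close to $n-2$, so Theorem \ref{mainthm} does not decide the question restricted to pairs of convex bodies, see Section \ref{sec:remarks}.
\end{remark}

The counterexamples are thin sets. We compute their capacity to second order, by a boundary layer analysis of the potential at the scale of their thickness. This reduces \eqref{BM} to the concavity of an explicit integral, which can be tested by hand. Apart from classical potential theory, the proofs are self-contained.

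\section{Overview and main results}\label{sec:overview}

Fix integers $k,m\geq 1$ and a number $0<\gamma<2$, and set
$$p:=k-\gamma .$$
Points of $\R^k\times\R^m$ are written $(x,y)$. Let $B\subset\R^k$ be the closed unit ball and $d(x):=1-|x|$. The minimizer in \eqref{defcap} for $B$ has the density
$$\rho(x)=c_{k,\gamma}(1-|x|^2)^{-\gamma/2},\qquad \int_B\rho\,\rd x=1,$$
see Lemma \ref{balllem}. We extend $\rho$ by zero outside the open ball.

\begin{deef}
For $\Lambda>0$ let $C_\Lambda:=\{(x,y)\in B\times\R^m: |y|\leq \Lambda d(x)\}$. A compact set $A$ is \emph{admissible} if $B\times\{0\}\subseteq A\subseteq C_\Lambda$ for some $\Lambda$. Its cross-sections and its compressions are
$$A(x):=\{y:(x,y)\in A\},\qquad A^\eta:=\{(x,\eta y):(x,y)\in A\},\quad \eta>0 .$$
\end{deef}

The size of a cross-section will be measured by a capacity with the \emph{negative} exponent $-\gamma$. For a nonempty compact set $E\subset\R^m$ put
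\begin{equation}\label{defV}
V_\gamma(E):=\Capa_{-\gamma}(E)^\gamma=\max_\nu\iint|y-y'|^\gamma\,\rd\nu(y)\,\rd\nu(y'),
\end{equation}
where $\nu$ ranges over the probability measures on $E$. For admissible $A$ define
$$G(A):=\int_B\rho(x)^2\,V_\gamma(A(x))\,\rd x .$$
The integrand is upper semicontinuous in the open ball. It is bounded, because
\begin{equation}\label{bounded}
\rho(x)^2V_\gamma(A(x))\leq c_{k,\gamma}^2\,d(x)^{-\gamma}(2\Lambda d(x))^\gamma=c_{k,\gamma}^2(2\Lambda)^\gamma .
\end{equation}
Our analytic result is the following expansion. It requires no regularity of $A$.

\begin{thm}\label{expansion}
Let $A\subset \R^k\times \R^m$ be admissible. Then, as $\eta\to 0$,
$$W_p(A^\eta)=W_p(B)-\kappa\,G(A)\,\eta^\gamma+o(\eta^\gamma),\qquad \kappa:=\frac{\pi^{k/2}\,\Gamma(1-\gamma/2)}{\gamma\,\Gamma(1+p/2)}>0 .$$
Equivalently,
$$\Capa_p(A^\eta)=\Capa_p(B)+\kappa\,\Capa_p(B)^{p+1}\,G(A)\,\eta^\gamma+o(\eta^\gamma).$$
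\end{thm}

A gain in capacity of this order, for $m=1$ and $\gamma<1$, was used by Hu, Huang, Wang and Zhang \cite{HHWZ} to exclude flat solutions of the Minkowski problem for Riesz capacity. We need the exact coefficient, and the range $\gamma\geq 1$ as well.

The leading term in Theorem \ref{expansion} does not depend on $A$, and $A\mapsto A^\eta$ commutes with Minkowski combinations. Hence the theorem has an immediate consequence.

\begin{cor}\label{criterion}
Let $A_0,A_1,A$ be admissible and $0<t<1$. Assume that
$$(1-t)A_0+tA_1\subseteq A\qquad\text{and}\qquad G(A)<(1-t)G(A_0)+tG(A_1).$$
Then $K=(1-t)A_0^\eta$ and $L=tA_1^\eta$ violate \eqref{BM} for all sufficiently small $\eta$.
\end{cor}

We now compute $G$ for the two shapes which enter the planar counterexample. Let $k=m=1$. If $A=\{(x,y):|x|\leq 1,\ |y|\leq w(x)\}$, then $V_\gamma(A(x))=w(x)^\gamma V_\gamma([-1,1])$. Therefore $G(A)$ is a fixed positive multiple of
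\begin{equation}\label{defJ}
J(A):=\int_{-1}^1\left(\frac{w(x)}{1-x^2}\right)^{\gamma}\rd x .
\end{equation}

\begin{figure}
\centering
\begin{tikzpicture}[x=1.6cm,y=0.9cm]
\fill[gray!60] plot[domain=-1:1,samples=40] (\x,{1-\x*\x}) -- plot[domain=1:-1,samples=40] (\x,{\x*\x-1}) -- cycle;
\node at (0,-1.35) {(a)};
\begin{scope}[shift={(2.6,0)}]
\draw[gray] (-1,0)--(1,0);
\foreach \cen in {-0.8,0.8}{
\fill[gray!60] plot[domain=-1:1,samples=30] ({\cen+0.2*\x},{0.2*(1-\x*\x)}) -- plot[domain=1:-1,samples=30] ({\cen+0.2*\x},{0.2*(\x*\x-1)}) -- cycle;}
\node at (0,-1.35) {(b)};
\end{scope}
\begin{scope}[shift={(5.2,0)}]
\fill[gray!60] (-0.72,-0.1) rectangle (0.72,0.1);
\foreach \cen in {-0.72,0.72}{
\fill[gray!60] plot[domain=-1:1,samples=30] ({\cen+0.28*\x},{0.28*(1-\x*\x)}) -- plot[domain=1:-1,samples=30] ({\cen+0.28*\x},{0.28*(\x*\x-1)}) -- cycle;}
\node at (0,-1.35) {(c)};
\end{scope}
\end{tikzpicture}
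\caption{(a) The lens $P$, (b) a dumbbell $D_a$, (c) the combination $(1-t)D_a+tP$.}
\label{fig}
\end{figure}

\begin{example}[Lens]\label{lens}
The set $P:=\{(x,y):|y|\leq 1-x^2\}$ in Figure \ref{fig}(a) is convex and admissible, and $J(P)=2$.
\end{example}

\begin{example}[Dumbbells]\label{dumbbell}
For $0<a<1/2$ we attach a copy of $aP$ to both ends of a segment, as in Figure \ref{fig}(b):
$$D_a:=\big([-(1-a),1-a]\times\{0\}\big)\cup\big((1-a)e_1+aP\big)\cup\big(-(1-a)e_1+aP\big).$$
Here $e_1=(1,0)$. The set $D_a$ is contained in $P$ and is admissible. At $x=1-2as$, $0\leq s\leq 1$, we have $w(x)=4as(1-s)$ and $1-x^2=4as(1-as)$. Hence
$$J(D_a)=F(a):=4a\int_0^1\left(\frac{1-s}{1-as}\right)^\gamma\rd s .$$
The function $F$ is smooth on $[0,1)$, with
\begin{equation}\label{Fprime}
F(0)=0,\qquad F'(0)=\frac{4}{1+\gamma}.
\end{equation}
\end{example}

Let us explain how these examples detect the Newtonian exponent, which in the plane is $p=0$, that is $\gamma=1$. Adding $tP$ to a dumbbell has two effects. First, the two ends grow. For small $a$ this increases $J$ at the rate $4/(1+\gamma)$, while \eqref{BM} asks for the rate $J(P)=2$. Second, the bar acquires the thickness $t$, which increases $J$ by an amount of order $t^\gamma$. For $\gamma=1$ the ends alone supply exactly the required rate. As soon as $\gamma>1$ they supply too little, and the contribution of the bar is too small to make up the difference.

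Section \ref{sec:geometry} carries out this argument and then transfers it to higher dimensions. The transfer uses Theorem \ref{expansion} a second time, with the planar counterexample as cross-section. Section \ref{sec:equilibrium} collects the facts from potential theory which we need, and Section \ref{sec:thin} proves Theorem \ref{expansion}.

\section{Geometry of Minkowski sums of thin sets}\label{sec:geometry}

In this section we deduce Theorem \ref{mainthm} from Corollary \ref{criterion}. We call $(K,L)$ a \emph{violating pair} for the exponent $p$ if \eqref{BM} fails, $K$ is connected, $L$ is convex, and both sets are compact, contain the origin and are symmetric with respect to the coordinate hyperplanes.

\subsection{The plane, with $-1<p<0$}

\begin{prop}\label{planar}
For $-1<p<0$ there is a violating pair in $\R^2$.
\end{prop}

\begin{proof}
Take $k=m=1$ and $\gamma=1-p\in(1,2)$. By \eqref{Fprime} we can fix $a\in(0,1/2)$ so small that
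\begin{equation}\label{choicea}
F(a)+(1-a)F'(a)<2 .
\end{equation}
Let $t>0$ be so small that $b:=a+t(1-a)<1/2$. Note that $(1-t)(1-a)=1-b$ and $(1-t)a+t=b$. Since $P$ is convex,
$$(1-t)\big(\pm(1-a)e_1+aP\big)+tP=\pm(1-b)e_1+bP .$$
The bar of $D_a$ contributes the set $([-(1-b),1-b]\times\{0\})+tP$. It is the union of the rectangle $R:=[-(1-b),1-b]\times[-t,t]$ and the two sets $\pm(1-b)e_1+tP$. The latter are contained in $\pm(1-b)e_1+bP$. Therefore
$$A:=(1-t)D_a+tP=D_b\cup R,$$
see Figure \ref{fig}(c). This set is admissible, and its cross-sections are symmetric intervals. For $|x|\leq 1-b$ we have $1-x^2\geq b\geq a$. So \eqref{defJ} and Example \ref{dumbbell} give
$$J(A)\leq F(b)+2(t/a)^\gamma .$$
Using Example \ref{lens} and $\gamma>1$, we obtain
$$J(A)-(1-t)J(D_a)-tJ(P)\leq t\,\big(F(a)+(1-a)F'(a)-2\big)+o(t)$$
as $t\to 0$. By \eqref{choicea} the right hand side is negative for small $t$. Corollary \ref{criterion} applies with $A_0=D_a$ and $A_1=P$, and the resulting pair has the required properties.
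\end{proof}

\subsection{The plane, with $p\leq -1$}

In this range a square is a counterexample, as noted in \cite{CL}. We include a proof, since the case $p=-1$ is used in the next subsection.

\begin{prop}\label{square}
For $p\leq -1$ the segments $K=[-1,1]\times\{0\}$ and $L=\{0\}\times[-1,1]$ form a violating pair.
\end{prop}

\begin{proof}
Put $q=-p\geq 1$. Equal masses at the endpoints show that $\Capa_p(K)=\Capa_p(L)\geq 2^{1-1/q}$. It therefore suffices to prove that
$$I:=\iint|z-z'|^q\,\rd\mu(z)\,\rd\mu(z')<2^{2q-1}$$
for every probability measure $\mu$ on $K+L=[-1,1]^2$. We have $\iint|z-z'|^2\,\rd\mu\,\rd\mu\leq 2\int|z|^2\,\rd\mu\leq 4$. For $q\geq 2$ this gives $I\leq 4(2\sqrt2)^{q-2}=2^{3q/2-1}<2^{2q-1}$. For $1\leq q<2$, Jensen's inequality gives $I\leq 2^q\leq 2^{2q-1}$. Here $I=2^q$ would force $|z-z'|=2$ almost everywhere. This is impossible, as every neighborhood of the diagonal has positive $\mu\otimes\mu$-measure.
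\end{proof}

\subsection{Higher dimensions}

\begin{prop}\label{higher}
For $p\geq 0$ there is a violating pair in $\R^{\lfloor p\rfloor+3}$.
\end{prop}

\begin{proof}
Take $k=\lfloor p\rfloor+1$, $m=2$ and $\gamma=k-p\in(0,1]$. By Propositions \ref{planar} and \ref{square} there is a violating pair $(K,L)$ in $\R^2$ for the exponent $-\gamma$. Both sets have positive capacity. Put
$$E_0:=\frac{K}{\Capa_{-\gamma}(K)},\qquad E_1:=\frac{L}{\Capa_{-\gamma}(L)},\qquad t:=\frac{\Capa_{-\gamma}(L)}{\Capa_{-\gamma}(K)+\Capa_{-\gamma}(L)},$$
and $E_t:=(1-t)E_0+tE_1$. By homogeneity,
\begin{equation}\label{sections}
V_\gamma(E_t)<1=V_\gamma(E_0)=V_\gamma(E_1).
\end{equation}
Choose $r$ so that all three sets lie in the disk $\{|y|\leq r\}$. For $\Lambda>r$ and $i\in\{0,t,1\}$ consider the admissible sets
$$A_i:=(B\times E_i)\cap C_\Lambda .$$
As $B$ and $C_\Lambda$ are convex, $(1-t)A_0+tA_1\subseteq A_t$.

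If $d(x)\geq r/\Lambda$, then $A_i(x)=E_i$. The remaining points of $B$ form a shell of volume $O(\Lambda^{-1})$, on which we use \eqref{bounded}. Thus, as $\Lambda\to\infty$,
$$G(A_i)=M(\Lambda)\,V_\gamma(E_i)+O(\Lambda^{\gamma-1}),\qquad M(\Lambda):=\int_{\{d\geq r/\Lambda\}}\rho^2\,\rd x .$$
If $\gamma<1$, then $M$ is positive and increasing and the error tends to zero. If $\gamma=1$, then $M(\Lambda)\to\infty$ and the error is bounded. In both cases $G(A_i)/M(\Lambda)\to V_\gamma(E_i)$. By \eqref{sections} we can fix $\Lambda$ so that $G(A_t)<\min\{G(A_0),G(A_1)\}$, and Corollary \ref{criterion} applies.

The sets $A_0$ and $A_1$ contain the origin and have the required symmetries, and $A_1$ is convex. Finally, every $(x,y)\in A_0$ is joined to $(0,y)$ by a segment in $A_0$, and $\{0\}\times E_0\subseteq A_0$ is connected. So $A_0$ is connected.
\end{proof}

\subsection{Proof of Theorem \ref{mainthm}}

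Let $p<n-2$. If $p\geq 0$, then $\lfloor p\rfloor+3\leq n$. Since the capacity does not depend on the ambient dimension, Propositions \ref{planar}, \ref{square} and \ref{higher} provide a violating pair $(K,L)$ in $\R^n$ in all cases.

It remains to thicken the sets. Let $B^n$ be the closed unit ball in $\R^n$. By Lemma \ref{basic}\,a),
$$\Capa_p(K+L+2\varepsilon B^n)\to\Capa_p(K+L)\qquad\text{as }\varepsilon\to 0 .$$
By monotonicity, $K+\varepsilon B^n$ and $L+\varepsilon B^n$ therefore violate \eqref{BM} for small $\varepsilon>0$. These sets have the properties a) and b). \qed

\section{Equilibrium measures and energy}\label{sec:equilibrium}

We recall some classical facts, for which we refer to \cite[Chapter 4]{BHS}, \cite{landkof} and, for negative exponents, \cite{bjorck}. For compactly supported probability measures $\mu,\sigma$ write
$$U^\mu(z):=\int\Phi_p(|z-z'|)\,\rd\mu(z'),\qquad I_p(\mu):=\int U^\mu\,\rd\mu .$$

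\begin{lem}\label{basic}
\begin{enumerate}
\item[a)] For every $p$, the functional $I_p$ is weakly lower semicontinuous on the probability measures on a compact set. In particular the minimum in \eqref{defcap} is attained, and $\Capa_p(K_j)\to\Capa_p(\bigcap_jK_j)$ for decreasing compact sets $K_j$.
\item[b)] If $p>-2$ and $\mu,\sigma$ have finite energy, then
\begin{equation}\label{duality}
I_p(\sigma)\geq 2\int U^\mu\,\rd\sigma-I_p(\mu),
\end{equation}
with equality only for $\mu=\sigma$. In particular, a compact set of finite energy has a unique minimizer in \eqref{defcap}, its equilibrium measure.
\end{enumerate}
\end{lem}

Part a) holds because the kernel is lower semicontinuous and locally bounded below. Part b) follows from the strict positive definiteness of Gaussians and the formula
$$\Phi_p(r)-\Phi_p(1)=\frac{1}{2\Gamma(1+p/2)}\int_0^\infty(\e^{-sr^2}-\e^{-s})\,s^{p/2-1}\,\rd s,\qquad p>-2 .$$

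From now on $0<\gamma<2$ and $p=k-\gamma$, as in Section \ref{sec:overview}. The next lemma goes back to P\'olya and Szeg\H{o} \cite{PS} and M.~Riesz.

\begin{lem}\label{balllem}
The equilibrium measure of $B\subset\R^k$ is $\rho\,\rd x$, and
$$\int_B\Phi_p(|x-x'|)\rho(x')\,\rd x'=W_p(B)\qquad\text{for all }x\in B .$$
\end{lem}

\begin{proof}
By \eqref{duality} it suffices to show that the integral is independent of $x\in B$. If $p=0$, then $k=\gamma=1$, and this is the familiar property of the arcsine law. Otherwise we use polar coordinates around $x$:
$$\int_B\frac{(1-|x'|^2)^{-\gamma/2}}{|x-x'|^{p}}\,\rd x'=\frac12\int_{S^{k-1}}\int_a^b|s|^{\gamma-1}\big((s-a)(b-s)\big)^{-\gamma/2}\,\rd s\,\rd\theta ,$$
where $a\leq 0\leq b$ are the roots of $|x+s\theta|=1$. If $a<0<b$, then $v=(s-a)(b-s)/s^2$ maps both $(a,0)$ and $(0,b)$ monotonically onto $(0,\infty)$. The two preimages $s_\pm$ of $v$ satisfy $|s_+s_-|=|ab|/(1+v)$. So the inner integral equals
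$$\int_0^\infty\frac{v^{-\gamma/2}}{1+v}\,\rd v=\frac{\pi}{\sin(\pi\gamma/2)} .$$
If exactly one of $a,b$ vanishes, it is a Beta integral with the same value.
\end{proof}

For a nonempty compact set $E\subset\R^m$, let $\nu_E$ be the maximizer in \eqref{defV}. It is unique by Lemma \ref{basic}\,b), applied with the exponent $-\gamma$.

\begin{lem}\label{sectionlem}
\begin{enumerate}
\item[a)] $\int|y-y'|^\gamma\,\rd\nu_E(y')\leq V_\gamma(E)$ for all $y\in E$.
\item[b)] $V_\gamma(E)$ and $\nu_E$ depend continuously on $E$, with respect to the Hausdorff distance and weak convergence.
\item[c)] If $A$ is admissible, then $x\mapsto\nu_{A(x)}$ is a Borel map on $B$.
\end{enumerate}
\end{lem}

\begin{proof}
For a), differentiate the double integral in \eqref{defV} along $(1-s)\nu_E+s\delta_y$ at $s=0$. The continuity of $V_\gamma$ follows from the uniform continuity of $|y-y'|^\gamma$ on bounded sets. If $E_j\to E$, then every weak limit point of $\nu_{E_j}$ is a maximizer for $E$, and so equals $\nu_E$. This proves b). For every closed $Z\subseteq\R^m$ the set $\{x:A(x)\cap Z\neq\emptyset\}$ is closed, because $A$ is compact. Hence $x\mapsto A(x)$ is Borel for the Hausdorff distance, and c) follows from b).
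\end{proof}

\section{The structure of the energy for thin sets}\label{sec:thin}

This section proves Theorem \ref{expansion}. We spread the equilibrium measure of $B$ over the cross-sections and compute the potential of the resulting measure. The same computation yields both bounds for the energy, the upper one directly and the lower one through \eqref{duality}.

\subsection{The potential in the boundary layer}

A transversal displacement by $\tau\geq 0$ lowers the kernel by
\begin{equation}\label{defPsi}
\Psi(r,\tau):=\Phi_p(r)-\Phi_p\big(\sqrt{r^2+\tau^2}\big)=\int_0^\tau s\,(r^2+s^2)^{-p/2-1}\,\rd s,\qquad r>0 .
\end{equation}
The function $\Psi$ is nonnegative, increasing in $\tau$, and homogeneous of degree $-p$. Since $p+2>k$ and $\gamma>0$, integration of \eqref{defPsi} gives
\begin{equation}\label{Psiprops}
\int_{\R^k}\Psi(|h|,\tau)\,\rd h=\frac{\tau^\gamma}{\gamma}\int_{\R^k}\frac{\rd h}{(1+|h|^2)^{p/2+1}}=\kappa\,\tau^\gamma,\qquad \Psi(r,\tau)\leq\tfrac12\,\tau^2r^{-p-2}.
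\end{equation}

Let $(\nu_x)_{|x|<1}$ be a Borel family of probability measures on $\R^m$, with $\nu_x$ supported in $\{|y|\leq\Lambda d(x)\}$. Let $\mu$ be the probability measure $\rd\nu_x(y)\,\rho(x)\,\rd x$ on $C_\Lambda$, and $\mu_\eta$ its image under $(x,y)\mapsto(x,\eta y)$. For $(x,y)\in C_\Lambda$ define
\begin{align}
g_\eta(x,y):=&\ \eta^{-\gamma}\int_B\int\Psi(|x-x'|,\eta|y-y'|)\,\rd\nu_{x'}(y')\,\rho(x')\,\rd x'\label{g1}\\
=&\ \int_{\R^k}\int\Psi(|h|,|y-y'|)\,\rd\nu_{x+\eta h}(y')\,\rho(x+\eta h)\,\rd h .\label{g2}
\end{align}
The two expressions agree by the homogeneity of $\Psi$, as $k-p=\gamma$. By Lemma \ref{balllem},
\begin{equation}\label{potential}
U^{\mu_\eta}(x,\eta y)=W_p(B)-\eta^\gamma g_\eta(x,y),\qquad I_p(\mu_\eta)=W_p(B)-\eta^\gamma\int g_\eta\,\rd\mu .
\end{equation}

\begin{lem}\label{layer}
\begin{enumerate}
\item[a)] There is a constant $C_0$ such that $0\leq g_\eta\leq C_0$ on $C_\Lambda$ for all $0<\eta\leq 1$.
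\item[b)] Assume that $x\mapsto\nu_x$ is weakly continuous on an open subset $\mathcal{O}$ of the open ball, and let $Z\subset\mathcal{O}$ be compact. Then, as $\eta\to0$,
$$g_\eta(x,y)\to\kappa\,\rho(x)\int|y-y'|^\gamma\,\rd\nu_x(y')$$
uniformly for $(x,y)\in C_\Lambda$ with $x\in Z$.
\item[c)] Without any continuity assumption,
$$\liminf_{\eta\to0}\int g_\eta\,\rd\mu\geq\kappa\int_B\rho(x)^2\iint|y-y'|^\gamma\,\rd\nu_x(y)\,\rd\nu_x(y')\,\rd x .$$
\end{enumerate}
\end{lem}

\begin{proof}
Below, $C$ denotes constants depending only on $k,\gamma,\Lambda$. Write $d=d(x)$ and split the integral \eqref{g1} at $|x-x'|=d/2$. In both parts we use
$$|y-y'|\leq\Lambda(d+d(x'))\leq\Lambda(2d+|x-x'|).$$

If $|x-x'|>d/2$, then $|y-y'|\leq 5\Lambda|x-x'|$. By \eqref{Psiprops}, this part of $g_\eta$ is at most
\begin{equation}\label{far}
C\eta^{2-\gamma}\int_B|x-x'|^{-p}\rho(x')\,\rd x'\leq C\eta^{2-\gamma}.
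\end{equation}
The last integral is bounded by Lemma \ref{balllem} if $p>0$, and trivially if $p\leq 0$.

If $d>0$ and $|x-x'|\leq d/2$, then $\rho(x')\leq Cd^{-\gamma/2}$ and $|y-y'|\leq 3\Lambda d$. In the form \eqref{g2}, the integrand of this part is therefore at most
\begin{equation}\label{near}
Cd^{-\gamma/2}\,\Psi(|h|,3\Lambda d).
\end{equation}
By \eqref{Psiprops} its integral over $h$ is at most $Cd^{\gamma/2}$. This proves a).

The limit in b) is continuous in $(x,y)$. So it suffices to prove convergence along sequences $\eta_j\to0$ and $(x_j,y_j)\to(x,y)$ with $x_j\in Z$. The part \eqref{far} tends to zero, as $\gamma<2$. For fixed $h\neq0$, the point $x_j+\eta_jh$ eventually belongs to the other part, and the integrand in \eqref{g2} converges to $\rho(x)\int\Psi(|h|,|y-y'|)\,\rd\nu_x(y')$. Since $d$ is bounded below on $Z$, \eqref{near} provides the integrable majorant $C_Z\Psi(|h|,3\Lambda)$. Now b) follows from dominated convergence and \eqref{Psiprops}.

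For c), let $Z$ be a compact subset of the open ball on which $x\mapsto\nu_x$ is continuous. For $h\neq 0$ put
$$H_h(x,x'):=\rho(x)\rho(x')\iint\Psi(|h|,|y-y'|)\,\rd\nu_x(y)\,\rd\nu_{x'}(y').$$
This function is nonnegative, and uniformly continuous on $Z\times Z$. By \eqref{g2},
$$\int g_\eta\,\rd\mu\geq\int_{\R^k}\int_{Z\cap(Z-\eta h)}H_h(x,x+\eta h)\,\rd x\,\rd h .$$
The measure of $Z\setminus(Z-\eta h)$ tends to zero with $\eta$, so the inner integral converges to $\int_ZH_h(x,x)\,\rd x$. Fatou's lemma and \eqref{Psiprops} give the inequality in c), with $B$ replaced by $Z$ on the right. By Lusin's theorem $B\setminus Z$ can be given arbitrarily small measure, and c) follows.
\end{proof}

\subsection{Computing the asymptotics}

\begin{proof}[Proof of Theorem \ref{expansion}]
Let $B\times\{0\}\subseteq A\subseteq C_\Lambda$. The expansion of the capacity follows from that of the energy, since $\Phi_p'(r)=-r^{-p-1}$.

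\emph{Upper bound for the energy.} Choose $\nu_x=\nu_{A(x)}$, which is a Borel family by Lemma \ref{sectionlem}\,c). Then $\mu_\eta$ is supported in $A^\eta$. By \eqref{potential} and Lemma \ref{layer}\,c),
$$W_p(A^\eta)\leq I_p(\mu_\eta)\leq W_p(B)-\kappa\,G(A)\,\eta^\gamma+o(\eta^\gamma).$$

\emph{Lower bound for the energy.} Let $\sigma_\eta$ be the equilibrium measure of $A^\eta$. Then $I_p(\sigma_\eta)\leq W_p(B)$, because $B\times\{0\}\subseteq A^\eta$. Every weak limit point of $\sigma_\eta$ as $\eta\to0$ is a probability measure on $B\times\{0\}$, and by lower semicontinuity its energy is at most $W_p(B)$. By uniqueness it is the equilibrium measure of the ball. Thus
\begin{equation}\label{weak}
\int f(x)\,\rd\sigma_\eta(x,y)\to\int_Bf\rho\,\rd x\qquad\text{for all }f\in C(B).
\end{equation}

We now replace the cross-sections of $A$ by slightly larger, locally constant ones. Fix $0<\delta<1$. Subdividing a Whitney decomposition, we partition the open ball into countably many half-open cubes $Q$ with $\diam Q\leq\delta\dist(Q,\partial B)$. The union $\mathcal{O}$ of their interiors has full measure in $B$. For $x\in Q$ let
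$$E^\delta(x):=\bigcup_{x'\in\overline Q}A(x'),\qquad \nu_x:=\nu_{E^\delta(x)} .$$
The set $E^\delta(x)$ is compact, contains $A(x)$, and lies in $\{|y|\leq2\Lambda d(x)\}$. The family $(\nu_x)$ is locally constant on $\mathcal{O}$. We apply Lemma \ref{layer} to this family, with $2\Lambda$ in place of $\Lambda$.

The measure $\mu_\eta$ has finite energy by \eqref{potential}. It need not be supported in $A^\eta$, but \eqref{duality} does not require this. From \eqref{duality} and \eqref{potential} we get
\begin{equation}\label{lower}
W_p(A^\eta)=I_p(\sigma_\eta)\geq W_p(B)-\eta^\gamma\Big(2\int g_\eta(x,y/\eta)\,\rd\sigma_\eta(x,y)-\int g_\eta\,\rd\mu\Big).
\end{equation}
Put $g(x):=\kappa\,\rho(x)V_\gamma(E^\delta(x))$. This function is continuous on $\mathcal{O}$. By Lemma \ref{layer}\,c),
\begin{equation}\label{second}
\liminf_{\eta\to0}\int g_\eta\,\rd\mu\geq\int_Bg\rho\,\rd x .
\end{equation}
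To bound the other integral in \eqref{lower}, let $\chi\in C_c(\mathcal{O})$ with $0\leq\chi\leq1$. If $(x,y)\in A$ and $x\in\mathcal{O}$, then $y\in E^\delta(x)$. Hence Lemma \ref{layer}\,a), b) and Lemma \ref{sectionlem}\,a) show that
$$g_\eta(x,y)\leq\chi(x)g(x)+C_0(1-\chi(x))+o(1),$$
uniformly for $(x,y)\in A$. The function $\chi g+C_0(1-\chi)$ is continuous on $B$, so \eqref{weak} applies to it. Letting $\chi$ increase to the indicator function of $\mathcal{O}$, we find
\begin{equation}\label{first}
\limsup_{\eta\to0}\int g_\eta(x,y/\eta)\,\rd\sigma_\eta(x,y)\leq\int_Bg\rho\,\rd x .
\end{equation}
Combining \eqref{lower}, \eqref{second} and \eqref{first} gives
$$\liminf_{\eta\to0}\frac{W_p(A^\eta)-W_p(B)}{\eta^\gamma}\geq-\kappa\int_B\rho(x)^2\,V_\gamma(E^\delta(x))\,\rd x .$$

Finally let $\delta\to0$. Since $A$ is compact and $A(x)\subseteq E^\delta(x)$, the sets $E^\delta(x)$ converge to $A(x)$ in the Hausdorff distance. So $V_\gamma(E^\delta(x))\to V_\gamma(A(x))$ by Lemma \ref{sectionlem}\,b). The integrands are uniformly bounded as in \eqref{bounded}, and the right hand side tends to $-\kappa\,G(A)$. This completes the proof.
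\end{proof}

\section{Some remarks about convex summands}\label{sec:remarks}

The proof of Proposition \ref{planar} uses the nonconvexity of $D_a$ in an essential way. Its bar has thickness zero, and only for this reason is the cost of thickening it of order $t^\gamma=o(t)$. At the same time, the two lenses keep the thickened bar away from the endpoints $x=\pm1$, where the weight $\rho^2$ is not integrable. The convex hull of $D_a$ has a bar of thickness $a$, and thickening it further has a cost of order $t$.

This did not matter for $p\leq-1$, where the kernel $|z|^{-p}$ is convex and a compact set has the same capacity as its convex hull. For $p>-1$ the two capacities can differ, and the threshold for convex bodies may be lower than the one found here.

\begin{problem}
Let $n\geq2$. Is there an exponent $p<n-2$ for which \eqref{BM} holds for all pairs of convex bodies in $\R^n$? By Theorem \ref{mainthm}, a proof would have to use the convexity of both summands, even if they are symmetric with respect to all coordinate hyperplanes.
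\end{problem}

\end{document}
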